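\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,titlesec,thm-restate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
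\newcommand{\by}{\boldsymbol{y}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Subgroup Membership in solvable matrix groups: undecidability over function fields and a sharp bound on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field, and let $H$ be a finitely generated, virtually solvable subgroup of $\GL_n(K)$.
Kopytov (1968) proved that membership in $H$ is decidable when $K$ is a number field.
We show that this fails over every field that is not algebraic over its prime field.
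For $\Lambda=\Z$ and for $\Lambda=\F_p$, we construct a fixed finitely generated group of upper triangular $5\times5$ matrices over $\Lambda[t,t^{-1}]$ whose membership problem is undecidable.
With two variables, $4\times4$ matrices are enough.
We also prove that dimension four is optimal: membership in virtually solvable subgroups of $\GL_3(K)$ is decidable over every finitely generated field $K$.
The same construction shows that the Identity Problem is undecidable in solvable matrix groups over $\Q(t)$, and it produces finitely generated solvable linear groups with undecidable conjugacy problem in every characteristic.
\end{abstract}

\section{Introduction}

\subsection{Subgroup Membership over number fields}
\emph{Subgroup Membership} is one of the oldest decision problems in group theory.
Its input consists of elements $h_1,\ldots,h_r$ and $g$ of a group, and the question is whether $g\in\gen{h_1,\ldots,h_r}$.
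For matrix groups the general problem is undecidable: Mihailova~\cite{Mih58} found a subgroup with undecidable membership in the direct product of two free groups, and this product embeds in $\SL_4(\Z)$.

Her construction depends on free subgroups.
By the Tits alternative~\cite{Tit72}, a finitely generated matrix group with no non-abelian free subgroup is \emph{virtually solvable}, that is, it has a solvable subgroup of finite index.
On this side of the alternative there is the following classical result.

\begin{theorem}[Membership over number fields, Kopytov~\cite{Kop68}]\label{thm:kopytov}
Let $K$ be a number field.
There is an algorithm which, given $h_1,\ldots,h_r,g\in\GL_n(K)$ that generate a virtually solvable group, decides whether $g\in\gen{h_1,\ldots,h_r}$.\footnote{Kopytov treats solvable groups. Lemma~\ref{lem:triangular} below reduces the virtually solvable case to his.}
\end{theorem}

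\subsection{Subgroup Membership over function fields}
Finitely many matrices always have their entries in a finitely generated field.
Such a field is finite, in which case the problem is trivial, or a number field, or it has positive transcendence degree over its prime field.
We call fields of the last kind \emph{function fields}; the basic examples are $\Q(t)$ and $\F_p(t)$.
The Tits alternative for finitely generated groups holds over function fields as well, and many familiar solvable groups, such as the wreath products $\Z\wr\Z$ and $\F_p\wr\Z^d$, are linear only over them.
This raises the question of whether Theorem~\ref{thm:kopytov} extends to function fields.
As far as we know it has remained open; see~\cite{BD25} for a recent account of decision problems in solvable matrix groups.

The known results pointed towards decidability.
Romanovskii showed that Subgroup Membership is decidable in finitely generated metabelian groups~\cite{Rom74} and, more generally, abelian-by-nilpotent groups~\cite{Rom80}.
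In $\F_p\wr\Z^d$, Dong~\cite{Don25} showed that even membership in finitely generated submonoids is decidable, although this is false for $\Z\wr\Z$~\cite{LSZ15}.
There are solvable groups with undecidable Subgroup Membership, notably Kharlampovich's group with undecidable word problem~\cite{Kha81} and, by Umirbaev~\cite{Umi95}, free solvable groups of derived length three.
These groups are not linear over any field.

Our main result answers the question negatively for every function field.
We write $\T_n(R)$ for the group of invertible upper triangular $n\times n$ matrices over a commutative ring $R$. This group is solvable.

\begin{restatable}[Undecidability over function fields]{theorem}{thmmain}\label{thm:main}
Let $\Lambda$ be $\Z$ or $\F_p$.
Each of the groups
\[
\T_5\big(\Lambda[t^{\pm1}]\big)\qquad\text{and}\qquad\T_4\big(\Lambda[t_1^{\pm1},t_2^{\pm1}]\big)
\]
contains finitely generated subgroups $H\le G$ such that no algorithm decides whether a given element of $G$ lies in $H$.
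The group $G$ is centre-by-metabelian.
\end{restatable}

Here \emph{centre-by-metabelian} means that the quotient by the centre is metabelian.
So a single central extension is enough to break Romanovskii's theorem, even among linear groups.
The following small instance of the construction shows how arithmetic enters.

\begin{example}\label{ex:collatz}
Let $H\le\T_5(\F_2[t^{\pm1}])$ be generated by $\diag(1,t,t^2,t^3,1)$ and the four matrices
\[
I+E_{12}+E_{13}+E_{14},\qquad I+E_{25}+E_{35},\qquad I+tE_{35}+t^2E_{45},\qquad I+tE_{15},
\]
where the $E_{ij}$ are the matrix units.
Conjugating the second and third of these by powers of the diagonal matrix, and taking commutators with the first, gives
\[
I+(t^{2a}+t^{a})E_{15}\qquad\text{and}\qquad I+(t^{2a+1}+t^{3a+2})E_{15},\qquad a\in\Z.
\]
The exponents record the two branches $2a\mapsto a$ and $2a+1\mapsto3a+2$ of the Collatz map.
Together with $I+tE_{15}$, these matrices generate all elements of $H$ of the form $I+wE_{15}$ (see Lemma~\ref{lem:normalform}).
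Consequently $I+t^xE_{15}\in H$ if and only if the Collatz orbit of $x$ reaches $1$.
\hfill$\blacksquare$
\end{example}

The proof of Theorem~\ref{thm:main} replaces the Collatz map by a piecewise affine map that simulates a universal machine.
Two of its ingredients are classical.
The use of commutators to produce an infinitely generated centre in a finitely generated triangular group goes back to P.~Hall~\cite{Hal54}.
The simulation of machines by piecewise affine maps is due to Minsky~\cite{Min67} and Conway~\cite{Con72} in one dimension, and to Moore~\cite{Moo90} in two.
Our contribution is Proposition~\ref{prop:encode}, which writes the graph of such a map into the centre of a triangular group.
The size of the matrices depends only on the number of different slopes of the map, and not on its number of pieces.
This is what keeps the dimension small.

Our second result shows that the dimension cannot be lowered to three, however many variables are allowed.

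\begin{restatable}[Decidability in dimension three]{theorem}{thmthree}\label{thm:three}
There is an algorithm which, given a finitely generated field $K$, matrices $h_1,\ldots,h_r\in\GL_3(K)$ that generate a virtually solvable group $H$, and $g\in\GL_3(K)$, decides whether $g\in H$.
\end{restatable}

This is not covered by~\cite{Rom74,Rom80}, because subgroups of $\T_3(K)$ need not be virtually abelian-by-nilpotent.
The table below summarizes Subgroup Membership for virtually solvable subgroups of $\GL_n(K)$, in every characteristic.

\begin{center}
\begin{tabular}{c|ccc}
transcendence degree of $K$ & $n\le3$ & $n=4$ & $n\ge5$\\\hline
$0$ & decidable & decidable & decidable\\
$1$ & decidable & open & undecidable\\
$\ge2$ & decidable & undecidable & undecidable
\end{tabular}
\end{center}

\noindent The first row was known, and the other entries come from Theorems~\ref{thm:main} and~\ref{thm:three}.
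We do not settle the entry marked open.
It contains the termination problem for a class of Collatz-like maps for which no algorithm is known (Remark~\ref{rmk:gap}).

\subsection{The Identity Problem and conjugacy}
The \emph{Identity Problem} asks whether some non-empty product of given matrices, with repetitions allowed, equals the identity matrix.
Over number fields it behaves like Subgroup Membership.

\begin{theorem}[Identity Problem over number fields, Bodart--Dong~\cite{BD25}]\label{thm:BD}
The Identity Problem is decidable for matrices over $\overline{\Q}$ that generate a virtually solvable group.
\end{theorem}

We settle the problem over all remaining fields. This time the answer depends on the characteristic.

\begin{restatable}[Identity Problem over function fields]{theorem}{thmidentity}\label{thm:identity}
The Identity Problem is undecidable in some finitely generated subgroup of $\T_5(\Z[t^{\pm1}])$.
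It is decidable for matrices over a finitely generated field of positive characteristic that generate a virtually solvable group.
\end{restatable}

Finally, Noskov~\cite{Nos82} proved that conjugacy is decidable in finitely generated metabelian groups.
This too is lost after one central extension.

\begin{restatable}[Conjugacy over function fields]{theorem}{thmconj}\label{thm:conj}
Let $\Lambda$ be $\Z$ or $\F_p$.
There is a finitely generated centre-by-metabelian subgroup of $\T_6(\Lambda[t^{\pm1}])$ whose conjugacy problem is undecidable.
\end{restatable}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the algorithms for commutative rings that we use and encodes machines as piecewise affine maps.
Section~\ref{sec:undec} contains the main construction and the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:three} proves Theorem~\ref{thm:three} and is independent of Section~\ref{sec:undec}.
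Section~\ref{sec:further} derives Theorems~\ref{thm:identity} and~\ref{thm:conj}.

\section{Preliminaries}\label{sec:prelim}
Rings are commutative with $1$. Commutators are written $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Computing in rings and fields}
A finitely generated ring is given by a finite presentation $\Z[X_1,\ldots,X_m]/\gen{f_1,\ldots,f_l}$, and a finitely generated module over it is also given by a finite presentation.
A finitely generated field is given as the fraction field of a finitely generated domain.
We use two known algorithms.

\begin{lemma}[{Noskov~\cite{Nos82}, see also~\cite{BCR94}}]\label{lem:units}
Given a finitely generated ring $R$ and units $x_1,\ldots,x_r\in R^\times$, one can compute generators of the lattice $\{\ba\in\Z^r\mid x_1^{a_1}\cdots x_r^{a_r}=1\}$.
\end{lemma}

\begin{lemma}[folklore]\label{lem:elim}
Let $\varphi\colon S\to R$ be a given homomorphism of finitely generated rings, and let $m_0,\ldots,m_s$ be given elements of a finitely generated $R$-module $M$.
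Then one can
\begin{enumerate}[nosep,label=(\roman*)]
\item compute generators of the $S$-module $\{(f_0,\ldots,f_s)\in S^{s+1}\mid\sum_j\varphi(f_j)m_j=0\}$;
\item decide whether $m_0\in\varphi(S)m_1+\cdots+\varphi(S)m_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $S$ to be a polynomial ring $\Z[Y]$ in a tuple of variables $Y$.
Present $M$ as a quotient $\Z[X,Y]^e/N$, where $Y$ acts through $\varphi$ and the first $s+1$ basis vectors map to $m_0,\ldots,m_s$.
The module in (i) consists of the elements of $N$ that involve neither the variables $X$ nor the other basis vectors.
Generators are read off from a Gr\"obner basis over $\Z$ for an elimination order~\cite[Chapters~3 and~4]{AL94}.
For (ii), test whether the coordinates $f_0$ of these generators generate the unit ideal.
\end{proof}

Taking $M=R$ and the single element $1$ in (i) computes $\ker\varphi$.
In particular, finitely generated subrings of $R$ have computable presentations.

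The next lemma is an effective form of Mal'cev's theorem~\cite{Mal51}: a solvable matrix group over an algebraically closed field has a finite-index subgroup that is conjugate to a group of upper triangular matrices.

\begin{lemma}\label{lem:triangular}
Let $K$ be a finitely generated field, let $F$ be a free group of finite rank, and let $\rho\colon F\to\GL_n(K)$ be a given homomorphism with virtually solvable image.
Let $R\subseteq K$ be a finitely generated subring with $\rho(F)\subseteq\GL_n(R)$.
Then one can compute a finitely generated ring $R'\supseteq R$, a matrix $c\in\GL_n(R')$, and a homomorphism $\theta$ from $F$ onto a finite group, such that $c\,\rho(\ker\theta)\,c^{-1}\subseteq\T_n(R')$.
\end{lemma}
\begin{proof}
Such data exist by Mal'cev's theorem, with $R'\subseteq\overline K$.
We find them by enumerating all candidates.
Injectivity of $R\to R'$ is tested by Lemma~\ref{lem:elim}, and triangularity is tested on the finitely many Schreier generators of $\ker\theta$.
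\end{proof}

\subsection{Piecewise affine maps}

\begin{definition}\label{def:pam}
Let $A_1,\ldots,A_k$ be non-singular $d\times d$ integer matrices.
A \emph{piecewise affine map with slopes $A_1,\ldots,A_k$} is a partial map $f$ from $\Z^d$ to itself of the following kind.
The set $\Z^d$ is partitioned into finitely many \emph{cells}, each of the form $A_i\Z^d+\bb$.
A cell $A_i\Z^d+\bb$ is either a \emph{stopping cell}, on which $f$ is nowhere defined, or a \emph{moving cell}, on which
\begin{equation}\label{eq:rule}
f(A_i\ba+\bb)=A_j\ba+\bc\qquad\text{for all }\ba\in\Z^d,
\end{equation}
where $j\in\{1,\ldots,k\}$ and $\bc\in\Z^d$ depend only on the cell.
A point $\bx\in\Z^d$ \emph{terminates} if one of $\bx,f(\bx),f^2(\bx),\ldots$ lies in a stopping cell.
\hfill$\blacksquare$
\end{definition}

The following encodings are those of~\cite{Min67,Con72,Moo90}.
We spell them out because we need to count the slopes.

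\begin{lemma}\label{lem:machine}
For $(d,k)=(1,3)$ and for $(d,k)=(2,2)$, there is a piecewise affine map on $\Z^d$ with $k$ slopes whose set of terminating points is undecidable.
\end{lemma}
\begin{proof}
\textbf{The case $(d,k)=(1,3)$.}
There is a deterministic two-counter machine for which it is undecidable whether it halts from a given configuration~\cite[Chapter~14]{Min67}.
Number its states $0,\ldots,Q-1$.
Encode the configuration with state $q$ and counter values $c_1,c_2$ by the integer $Qm+q$, where $m=2^{c_1}3^{c_2}$.
Put $N=6Q$ and take the slopes $N,2N,3N$.

For each state $q$ we partition $Q\Z+q$ into cells.
Below, $r$ runs through $\{0,\ldots,5\}$, and $\ell\in\{2,3\}$ is the prime attached to the counter on which $q$ acts.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $q$ is halting, the sets $N\Z+Qr+q$ are stopping cells.
\item If $q$ increments the counter and goes to $q'$, put $f(Na+Qr+q)=\ell Na+\ell Qr+q'$.
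\item If $q$ decrements a positive counter and goes to $q'$, and goes to $q''$ on a zero counter, put
\[
f(\ell Na+\ell Qr+q)=Na+Qr+q',\qquad f(Na+Qr+q)=Na+Qr+q''\ \text{ when }\ell\nmid r.
\]
\end{enumerate}
In (iii), the first family of cells partitions $\{Qm+q:\ell\mid m\}$ and the second partitions $\{Qm+q:\ell\nmid m\}$.
The map $f$ sends the code of a configuration to the code of its successor.
So a code terminates exactly when the machine halts.
\smallskip

\textbf{The case $(d,k)=(2,2)$.}
Take a deterministic universal Turing machine with states $0,\ldots,Q-1$, tape symbols $0,\ldots,B-1$ and blank symbol $0$.
Read the tape strictly to the left of the head as a base-$B$ integer $m_1$, and the rest of the tape as a base-$B$ integer $m_2$, in both cases with the least significant digit nearest to the head.
Encode the configuration in state $q$ by $(Qm_1+q,\,m_2)$.
Take the slopes
\[
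A_1=\diag(Q,B^2),\qquad A_2=\diag(QB,B).
\]
For each state $q$ and scanned symbol $\sigma$, we partition $(Q\Z+q)\times(B\Z+\sigma)$ into $B$ cells, indexed by $\lambda\in\{0,\ldots,B-1\}$.
If the machine writes $\sigma'$, enters $q'$ and moves right, put
\[
f\big(Qa_1+q,\;B^2a_2+B\lambda+\sigma\big)=\big(QBa_1+Q\sigma'+q',\;Ba_2+\lambda\big).
\]
If it writes $\sigma'$, enters $q'$ and moves left, put
\[
f\big(QBa_1+Q\lambda+q,\;Ba_2+\sigma\big)=\big(Qa_1+q',\;B^2a_2+B\sigma'+\lambda\big).
\]
If it halts, use the cells of a right move as stopping cells.
These rules have the form~\eqref{eq:rule} with $(i,j)=(1,2)$ and $(i,j)=(2,1)$ respectively.
Again $f$ simulates one step of the machine.
\end{proof}

\section{Undecidability over function fields}\label{sec:undec}
This section proves the following.

\thmmain*

Fix $\Lambda\in\{\Z,\F_p\}$ and non-singular $d\times d$ integer matrices $A_1,\ldots,A_k$.
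Let $R=\Lambda[t_1^{\pm1},\ldots,t_d^{\pm1}]$, and write $\bt^{\bx}=t_1^{x_1}\cdots t_d^{x_d}$.
We index the rows and columns of matrices in $\T_{k+2}(R)$ by $0,1,\ldots,k+1$.
For $\ba\in\Z^d$, $\bu,\bv\in R^k$ and $w\in R$, define
\begin{align*}
\sD(\ba)&=\diag\big(1,\bt^{A_1\ba},\ldots,\bt^{A_k\ba},1\big), & \sZ(w)&=I+wE_{0,k+1},\\
\sX(\bu)&=I+\sum_{i=1}^ku_iE_{0,i}, & \sY(\bv)&=I+\sum_{i=1}^kv_iE_{i,k+1}.
\end{align*}
Each of $\sD,\sX,\sY,\sZ$ is an injective homomorphism from an additive group, and $\sZ(w)$ commutes with all of these matrices.
Put
\[
\ba*\bu=\big(\bt^{A_1\ba}u_1,\ldots,\bt^{A_k\ba}u_k\big),\qquad\bu\cdot\bv=u_1v_1+\cdots+u_kv_k,
\]
so that $(\ba*\bu)\cdot\bv=\bu\cdot(\ba*\bv)$.
Direct multiplication gives
\begin{gather}
\sD(\ba)\sX(\bu)\sD(\ba)^{-1}=\sX((-\ba)*\bu),\qquad\sD(\ba)\sY(\bv)\sD(\ba)^{-1}=\sY(\ba*\bv),\label{eq:conj}\\
\sX(\bu)\sY(\bv)=\sZ(\bu\cdot\bv)\sY(\bv)\sX(\bu).\label{eq:comm}
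\end{gather}

For finite sets $\mathcal U,\mathcal V\subseteq R^k$, let $\Gamma(\mathcal U,\mathcal V)$ be the group generated by $\sD(\Z^d)$, $\sX(\mathcal U)$ and $\sY(\mathcal V)$.
It is finitely generated.

\begin{lemma}\label{lem:normalform}
Let $U$, $V$ and $W$ be the additive groups generated by the elements
\[
\ba*\bu,\qquad\ba*\bv,\qquad\bu\cdot(\ba*\bv)\qquad(\ba\in\Z^d,\ \bu\in\mathcal U,\ \bv\in\mathcal V),
\]
respectively. Then
\begin{equation}\label{eq:normalform}
\Gamma(\mathcal U,\mathcal V)=\big\{\sZ(w)\sY(\bv)\sX(\bu)\sD(\ba)\;\big|\;w\in W,\ \bv\in V,\ \bu\in U,\ \ba\in\Z^d\big\}.
\end{equation}
This group is centre-by-metabelian, and it contains $\sZ(w)$ if and only if $w\in W$.
\end{lemma}
\begin{proof}
By~\eqref{eq:conj}, the group contains $\sX(U)$ and $\sY(V)$. By~\eqref{eq:comm}, it then contains $\sZ(W)$.
This gives one inclusion.
For the other, note that $\bu\cdot\bv\in W$ for all $\bu\in U$ and $\bv\in V$.
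Hence $\sZ(W)\sY(V)\sX(U)$ is a group by~\eqref{eq:comm}, and $\sD(\Z^d)$ normalizes it by~\eqref{eq:conj}.
So the right-hand side of~\eqref{eq:normalform} is a group containing all the generators.

The subgroup $\sZ(W)$ is central.
Modulo it, $\sY(V)\sX(U)$ is an abelian normal subgroup with abelian quotient.
Finally, the $(0,k+1)$-entry of $\sZ(w)\sY(\bv)\sX(\bu)\sD(\ba)$ is $w$, which proves the last assertion.
\end{proof}

The groups $U$ and $V$ are finitely generated modules over the group ring of $\Z^d$, so membership in them is decidable.
The group $W$ inherits no such structure.
It is obtained by adding up coordinates on which $\Z^d$ acts at different speeds, while conjugation by $\sD(\Z^d)$ fixes $\sZ(W)$ pointwise.
We use this freedom to store the rules~\eqref{eq:rule} in $W$.

Let $f$ be a piecewise affine map with slopes $A_1,\ldots,A_k$.
Let $\be_1,\ldots,\be_k$ be the standard basis of $R^k$, and put $\one=\be_1+\cdots+\be_k$.
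Define a finite set $\mathcal V_f\subseteq R^k$ with one vector for each cell $A_i\Z^d+\bb$:
\[
\bt^{\bb}\be_i\quad\text{for a stopping cell},\qquad\quad\bt^{\bb}\be_i-\bt^{\bc}\be_j\quad\text{for a moving cell with rule~\eqref{eq:rule}}.
\]
Put $H_f=\Gamma(\{\one\},\mathcal V_f)$, and let $V_f$ and $W_f$ be the corresponding groups from Lemma~\ref{lem:normalform}.
Then
\begin{equation}\label{eq:Wf}
W_f=\{\one\cdot\bv\mid\bv\in V_f\}.
\end{equation}

\begin{proposition}[termination as membership]\label{prop:encode}
For $\bx\in\Z^d$ and $\mu\in\Lambda\setminus\{0\}$, we have
\[
\sZ(\mu\bt^{\bx})\in H_f\iff\mu\bt^{\bx}\in W_f\iff\bx\text{ terminates}.
\]
\end{proposition}
\begin{proof}
The first equivalence is Lemma~\ref{lem:normalform}.
For the second, we compute the generators $\one\cdot(\ba*\bv)$ of $W_f$.
A stopping cell contributes $\bt^{A_i\ba+\bb}$, and a moving cell contributes $\bt^{A_i\ba+\bb}-\bt^{A_j\ba+\bc}$.
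Thus $W_f$ is generated by the elements
\[
\epsilon_{\by}\coloneqq\begin{cases}\bt^{\by}&\text{if $f(\by)$ is undefined},\\\bt^{\by}-\bt^{f(\by)}&\text{otherwise},\end{cases}\qquad\by\in\Z^d.
\]
If $f^m(\bx)$ lies in a stopping cell, then $\bt^{\bx}=\epsilon_{\bx}+\epsilon_{f(\bx)}+\cdots+\epsilon_{f^m(\bx)}$, and hence $\mu\bt^{\bx}\in W_f$.

For the converse, let $\chi\colon R\to\Lambda$ be the $\Lambda$-linear map that sends $\bt^{\by}$ to $0$ if $\by$ terminates and to $1$ otherwise.
Points of stopping cells terminate, and any other point $\by$ terminates exactly when $f(\by)$ does.
So $\chi$ vanishes on every $\epsilon_{\by}$, and therefore on $W_f$.
If $\bx$ does not terminate, then $\chi(\mu\bt^{\bx})=\mu\ne0$, so $\mu\bt^{\bx}\notin W_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be one of the two maps of Lemma~\ref{lem:machine}, so that $(d,k+2)$ is $(1,5)$ or $(2,4)$.
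Choose a finite set $\mathcal B$ of representatives for $\Z^d/A_1\Z^d$, and put
\[
H=H_f,\qquad G=\Gamma\big(\{\one\},\ \mathcal V_f\cup\{\bt^{\bb}\be_1\mid\bb\in\mathcal B\}\big).
\]
Then $H\le G$, and $G$ is centre-by-metabelian by Lemma~\ref{lem:normalform}.
Given $\bx\in\Z^d$, write $\bx=A_1\ba+\bb$ with $\bb\in\mathcal B$.
The identity
\[
\sZ(\bt^{\bx})=\big[\sX(\one),\ \sD(\ba)\sY(\bt^{\bb}\be_1)\sD(\ba)^{-1}\big]
\]
expresses $\sZ(\bt^{\bx})$ as an explicit word in the generators of $G$.
By Proposition~\ref{prop:encode}, this element lies in $H$ if and only if $\bx$ terminates, which is undecidable.
\end{proof}

Every function field contains a copy of $\Lambda[t^{\pm1}]$, where $\Lambda$ is its prime ring.
If its transcendence degree is at least two, it contains $\Lambda[t_1^{\pm1},t_2^{\pm1}]$.
This gives the undecidable entries of the table in the introduction.
One can also avoid negative powers of $t$, or ask for a finitely presented ambient group.

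\begin{corollary}\label{cor:variants}
Each of the following groups has a finitely generated solvable subgroup with undecidable membership problem:
\begin{enumerate}[nosep,label=(\roman*)]
\item $\SL_{10}(\Z[t])$ and $\SL_{10}(\F_p[t])$;
\item the finitely presented solvable group $\T_5\big(\F_p[t,t^{-1},(t+1)^{-1}]\big)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The ring $\Lambda[t^{\pm1}]$ is free of rank two over the polynomial ring $\Lambda[t+t^{-1}]$, and multiplication by $t$ has determinant $1$.
The diagonal entries of elements of $G$ are powers of $t$.
So restriction of scalars embeds $G$ effectively in $\SL_{10}(\Lambda[t+t^{-1}])$.

(ii) Only finite presentability needs proof.
The coefficient ring $\mathcal O$ is the ring of $S$-integers of $\F_p(t)$ for a set $S$ of three places.
Bux~\cite{Bux04} proved that the group of $S$-integral points of a Borel subgroup of a Chevalley group over a global function field is of type $F_{|S|-1}$.
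Hence $\T_5(\mathcal O)\cap\SL_5(\mathcal O)$ is finitely presented.
It is normal in $\T_5(\mathcal O)$, and the quotient $\mathcal O^\times$ is finitely generated abelian.
\end{proof}

\begin{remark}\label{rmk:gap}
Let $2\le m<m'$ be coprime integers.
Consider the map $x\mapsto\lceil m'x/m\rceil$ on $\Z$, stopped at multiples of $m$.
It is piecewise affine with the two slopes $m$ and $m'$, because it sends $ma+r$ to $m'a+\lceil m'r/m\rceil$.
By Proposition~\ref{prop:encode}, its termination problem reduces to Subgroup Membership in $\T_4(\Lambda[t^{\pm1}])$.
These are the ``approximate multiplication'' maps of Lagarias and Sloane~\cite{LS04}, whose termination is an open problem in general.
An algorithm for $n=4$ in transcendence degree one would decide it for each starting value.
\end{remark}

\section{Decidability in dimension three}\label{sec:three}
This section proves the following.

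\thmthree*

The main work is the triangular case, where the coefficients need not lie in a field.
The centre of a subgroup of $\T_3$ can again be infinitely generated.
The difference from Section~\ref{sec:undec} is that the part generated by commutators is now a finitely generated module over a suitable ring of traces.

\begin{proposition}\label{prop:T3}
There is an algorithm which, given a finitely generated ring $R$ and $h_1,\ldots,h_r,g\in\T_3(R)$, decides whether $g$ lies in $H=\gen{h_1,\ldots,h_r}$.
\end{proposition}
\begin{proof}
Let $\delta\colon\T_3(R)\to(R^\times)^3$ be the homomorphism that takes the diagonal.
If $\delta(h)=(d_1,d_2,d_3)$, put $\alpha(h)=d_1/d_2$ and $\beta(h)=d_2/d_3$.
Let $h$ act on $R^2$ by the matrix $\diag(\alpha(h),\beta(h))$.
The kernel of $\delta$ consists of the matrices
\[
u(x,y,z)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}.
\]
Write $\sZ(z)=u(0,0,z)$.
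The map $\pi\colon u(x,y,z)\mapsto(x,y)$ is a homomorphism from $\ker\delta$ onto $R^2$, with kernel $\sZ(R)$.
Let $\omega\big((x,y),(x',y')\big)=xy'-x'y$.
For $h\in\T_3(R)$ and $u,u'\in\ker\delta$, we have
\begin{equation}\label{eq:heis}
\pi(huh^{-1})=h\,\pi(u),\qquad h\,\sZ(z)\,h^{-1}=\sZ\big(\alpha(h)\beta(h)z\big),\qquad[u,u']=\sZ\big(\omega(\pi(u),\pi(u'))\big).
\end{equation}
We write $h^{\ba}=h_1^{a_1}\cdots h_r^{a_r}$ for $\ba\in\Z^r$.
Steps~1 and~2 reduce to the case $g\in\sZ(R)$. Steps~3 and~4 describe $H\cap\sZ(R)$ and decide membership in it.
\smallskip

\textbf{Step 1.}
Apply Lemma~\ref{lem:units} to the units $\delta(g),\delta(h_1),\ldots,\delta(h_r)$ of the ring $R^3$.
This decides whether $\delta(g)=\delta(h^{\ba})$ for some $\ba$.
If not, then $g\notin H$.
Otherwise we find such an $\ba$ and replace $g$ by $(h^{\ba})^{-1}g$, so that $g\in\ker\delta$.

Let $P=H\cap\ker\delta$.
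The abelian group $\delta(H)$ is presented by the commutation relations together with generators of the lattice $\{\bb\mid\delta(h^{\bb})=1\}$, which are computable by the same lemma.
Therefore $P$ is the normal closure in $H$ of a computable list $u_1,\ldots,u_s$.
The list consists of the $[h_i,h_j]$ and of the $h^{\bb}$ for these lattice generators $\bb$.
\smallskip

\textbf{Step 2.}
Let $A=\Z[X_1^{\pm1},\ldots,X_r^{\pm1}]$ act on $R^2$, with $X_i$ acting as $h_i$.
By~\eqref{eq:heis},
\[
M\coloneqq\pi(P)=A\,\pi(u_1)+\cdots+A\,\pi(u_s).
\]
For $\phi=(\phi_1,\ldots,\phi_s)\in A^s$, let $u^\phi\in P$ be the product, in some fixed order, of the elements $h^{\ba}u_j^{\,c}(h^{\ba})^{-1}$ over all $j$ and all terms $cX^{\ba}$ of $\phi_j$.
Then $\pi(u^\phi)=\sum_j\phi_j\pi(u_j)$.

The action of $A$ comes from a ring homomorphism $A\to R\times R$.
So Lemma~\ref{lem:elim} decides whether $\pi(g)\in M$.
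If not, then $g\notin H$.
Otherwise we find $\phi$ with $\pi(g)=\pi(u^\phi)$ by enumeration and replace $g$ by $(u^\phi)^{-1}g$.
Now $g=\sZ(z)$ for a known $z\in R$.
\smallskip

\textbf{Step 3.}
Let $C\subseteq R$ be the additive group generated by $\{\omega(m,m')\mid m,m'\in M\}$.
By~\eqref{eq:heis}, $[P,P]=\sZ(C)$.
Conjugation by $P$ is trivial on $P/[P,P]$, and $H/P$ is abelian.
So $P/[P,P]$ is an $A$-module in which $X_i$ acts as conjugation by $h_i$, and
\[
A^s\longrightarrow P/[P,P],\qquad\phi\longmapsto u^\phi[P,P],
\]
is a surjective homomorphism of $A$-modules.
The preimage of $(H\cap\sZ(R))/[P,P]$ is the module of all $\phi$ with $\sum_j\phi_j\pi(u_j)=0$.
By Lemma~\ref{lem:elim} we compute generators $\phi^{(1)},\ldots,\phi^{(e)}$ of this module, and we write $u^{\phi^{(l)}}=\sZ(z_l)$.

For $1\le i\le r$, put
\[
\gamma_i=\alpha(h_i)\beta(h_i),\qquad\tau_i=\alpha(h_i)+\beta(h_i).
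\]
Let $S_0\subseteq R$ be the subring generated by the $\gamma_i^{\pm1}$.
Since $h_i$ acts on $\sZ(R)$ as multiplication by $\gamma_i$, we conclude that
\begin{equation}\label{eq:centre}
\sZ(z)\in H\iff z\in C+S_0z_1+\cdots+S_0z_e.
\end{equation}

\textbf{Step 4.}
Let $S\subseteq R$ be the subring generated by $S_0$ and $\tau_1,\ldots,\tau_r$.
Consider the finite set $E=\{h^{\ba}\pi(u_j)\mid\ba\in\{0,1\}^r,\ 1\le j\le s\}\subseteq M$.

\begin{quote}
\textbf{Claim.} $C$ is the $S$-submodule of $R$ generated by $\{\omega(m,m')\mid m,m'\in E\}$.
\smallskip

$\blacktriangleright$
On $R^2$, the element $h_i$ acts with determinant $\gamma_i$ and trace $\tau_i$.
Hence, for $m,m'\in M$,
\begin{align*}
\gamma_i^{\pm1}\,\omega(m,m')&=\omega(h_i^{\pm1}m,\,h_i^{\pm1}m'),\\
\tau_i\,\omega(m,m')&=\omega(h_im,m')+\omega(m,h_im').
\end{align*}
As $M$ is stable under the $h_i^{\pm1}$, this shows that $C$ is an $S$-submodule of $R$.
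It contains the listed elements.

As operators on $R^2$, the $h_i$ commute and satisfy $h_i^2=\tau_ih_i-\gamma_i$ and $h_i^{-1}=\gamma_i^{-1}(\tau_i-h_i)$.
So the $S$-span of $E$ is stable under all $h_i^{\pm1}$, and therefore contains $M$.
Since $\omega$ is $S$-bilinear, every generator of $C$ is an $S$-linear combination of the listed elements.
\hfill$\blacktriangleleft$
\end{quote}

By the claim and Lemma~\ref{lem:elim}(i), we can compute presentations of the rings $S_0\subseteq S$ and of the finitely generated $S$-module
\[
\big(C+Sz+Sz_1+\cdots+Sz_e\big)\big/C.
\]
Condition~\eqref{eq:centre} says that, in this module, the class of $z$ lies in the $S_0$-span of the classes of $z_1,\ldots,z_e$.
This is decidable by Lemma~\ref{lem:elim}(ii), applied to the inclusion $S_0\to S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $R\subseteq K$ be the ring generated by the entries of $g^{\pm1}$ and of the $h_i^{\pm1}$.
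Let $F$ be free of rank $r$, and let $\rho\colon F\to H$ send its basis to $h_1,\ldots,h_r$.
Compute $R'$, $c$ and $\theta$ as in Lemma~\ref{lem:triangular}.
Compute also generators of $\ker\theta$ and coset representatives $w_1,\ldots,w_m$ for it in $F$.
Then $g\in H$ if and only if
\[
c\,\rho(w_j)^{-1}g\,c^{-1}\in c\,\rho(\ker\theta)\,c^{-1}\qquad\text{for some }j.
\]
The right-hand side is a subgroup of $\T_3(R')$ with known generators.
For each $j$, either the left-hand side is not upper triangular and the condition fails, or Proposition~\ref{prop:T3} decides it.
\end{proof}

\section{The Identity Problem and conjugacy}\label{sec:further}
Throughout this section, $f$ is the map of Lemma~\ref{lem:machine} with $(d,k)=(1,3)$, and we keep the notation of Section~\ref{sec:undec}.

\subsection{The Identity Problem}
The negative half of the next theorem uses the fact that high powers of a central commutator are represented by short words.

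\thmidentity*

\begin{proof}
\textbf{Characteristic zero.}
Take $\Lambda=\Z$, and let $G\ge H_f$ be the group from the proof of Theorem~\ref{thm:main}.
Let $\Sigma$ be a finite generating set of $H_f$ that is closed under inverses and contains $I$ and $\sX(\one)$.
Given $x\in\Z$, put $\zeta=\sZ(t^x)$ and consider the finite set $\zeta^{-1}\Sigma\subseteq G$.
Since $\zeta$ is central, $I$ is a product of $m\ge1$ elements of $\zeta^{-1}\Sigma$ if and only if $\zeta^m$ is a product of $m$ elements of $\Sigma$.

If this happens for some $m$, then $\sZ(mt^x)\in H_f$, so $x$ terminates by Proposition~\ref{prop:encode}.
Conversely, suppose that $x$ terminates.
By Proposition~\ref{prop:encode} and~\eqref{eq:Wf}, we have $t^x=\one\cdot\bv$ for some $\bv\in V_f$.
Write $\sY(\bv)$ as a product of $L$ elements of $\Sigma$, and put $j=2(L+1)$.
By~\eqref{eq:comm},
\[
\zeta^{j^2}=\big[\sX(\one)^j,\ \sY(\bv)^j\big],
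\]
and the right-hand side is a product of $2j(L+1)=j^2$ elements of $\Sigma$.
So the semigroup generated by $\zeta^{-1}\Sigma$ contains $I$ if and only if $x$ terminates, which is undecidable.
\smallskip

\textbf{Characteristic $p$.}
Let $\rho\colon F\to\GL_n(K)$ send a free basis to the given matrices, and apply Lemma~\ref{lem:triangular}.
For $w\in\ker\theta$, let $\delta(w)\in(R'^\times)^n$ be the diagonal of $c\rho(w)c^{-1}$.
Call a word \emph{positive} if it is non-empty and contains no inverse letters.

If $w$ is positive and $\rho(w)=I$, then some positive power of $w$ lies in $\ker\theta$ and has trivial image under $\delta$.
Conversely, if $w\in\ker\theta$ is positive and $\delta(w)=1$, then $(\rho(w)-I)^n=0$, so $\rho(w^{p^n})=I$.
It therefore suffices to decide whether some positive $w\in\ker\theta$ satisfies $\delta(w)=1$.

Positive words in $\ker\theta$ correspond to non-empty directed loops at the identity in the Cayley graph of the finite group $\theta(F)$.
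Label each edge by the image under $\delta$ of its Schreier generator.
Then $\delta(w)$ is the product of the labels along the loop.
So $\delta(w)=1$ exactly when the vector of edge multiplicities lies in the lattice of relations among the labels, which is computable by Lemma~\ref{lem:units}.
The multiplicity vectors of the loops form an effectively semilinear set by Parikh's theorem~\cite{Par66}.
Whether this set meets the lattice is decidable by integer linear programming.
\end{proof}

\subsection{Conjugacy}
By~\eqref{eq:Wf}, every element of $\sZ(W_f)$ is a single commutator with $\sX(\one)$.
So membership in $W_f$ becomes a conjugacy question once all the matrices $\sZ(w)$ belong to the group.
One extra coordinate provides them.

\thmconj*

\begin{proof}
Add a fourth slope $A_4=1$ to the three slopes of $f$.
Regard $R^3$ as a submodule of $R^4$ by appending a zero coordinate, so that now $\one=\be_1+\be_2+\be_3$.
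Let
\[
\Gamma=\Gamma\big(\{\one,\be_4\},\ \mathcal V_f\cup\{\be_4\}\big)\le\T_6(\Lambda[t^{\pm1}]).
\]
By Lemma~\ref{lem:normalform}, $\Gamma$ is centre-by-metabelian, and its group $V$ is $V_f\oplus R\be_4$.
For every $x\in\Z$, it contains the explicit element $\sZ(t^x)=[\sX(\be_4),\,\sD(x)\sY(\be_4)\sD(x)^{-1}]$.

Let $g=\sZ(w)\sY(\bv)\sX(\bu)\sD(a)$ be any element of $\Gamma$, and put $\one'=(-a)*\one$.
By~\eqref{eq:conj} and~\eqref{eq:comm},
\[
g\,\sX(\one)\,g^{-1}=\sZ(-\one'\cdot\bv)\,\sX(\one').
\]
This equals $\sZ(-t^x)\sX(\one)$ if and only if $a=0$ and $\one\cdot\bv=t^x$.
Since $\one\cdot\be_4=0$, the values of $\one\cdot\bv$ for $\bv\in V$ are exactly the elements of $W_f$.
Hence $\sX(\one)$ and $\sZ(-t^x)\sX(\one)$ are conjugate in $\Gamma$ if and only if $t^x\in W_f$.
By Proposition~\ref{prop:encode}, this holds if and only if $x$ terminates, which is undecidable.
\end{proof}

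\end{document}
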